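\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{T}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Rem}{Remark}

\newcommand{\bpr}{\noindent{\bf Proof.}\ }
\newcommand{\epr}{\hspace*{\fill}\rule{3mm}{3mm}\medskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rd}{{\mathbb R}^d}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{An elementary approach to entropy numbers of embeddings of block-radial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R_\gamma B^s_{p,q}(\Rd)$ denote the block-radial part of the Besov space $B^s_{p,q}(\Rd)$. Dota and Skrzypczak determined the order of the entropy numbers of the compact embeddings $\id: R_\gamma B^{s_1}_{p_1,q_1}(\Rd)\to R_\gamma B^{s_2}_{p_2,q_2}(\Rd)$ and of their Sobolev counterparts. We give a short proof of their theorem directly from the Fourier-analytic definition of the spaces. The upper estimate comes from rounding averages over products of spherical shells and counting the resulting integer sequences. The lower estimate is a comparison of volumes. The argument also covers the endpoint $p_1=1$.
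\end{abstract}

\section{Introduction}

Entropy numbers measure the compactness of an operator, and through Carl's inequality they control its eigenvalues, cf. \cite{ET}. Sobolev embeddings on $\Rd$ are never compact, but their restrictions to symmetric functions can be. This goes back to W.~Strauss \cite{Strauss} for radial functions and to P.-L.~Lions \cite{Lions} for block-radial ones. The compact embeddings of block-radial Besov and Triebel-Lizorkin spaces were characterized by L.~Skrzypczak \cite{LS}. The entropy numbers were found by Th.~K\"uhn, H.-G.~Leopold, W.~Sickel and L.~Skrzypczak \cite{KLSS} in the radial case, and by A.~Dota and L.~Skrzypczak \cite{DS} in the block-radial case, where they were applied to Schr\"odinger type operators.

To state the latter result, fix integers $2\le\gamma_1\le\ldots\le\gamma_m$ with sum $d$, and let $n$ be the number of those equal to $\gamma_1$. The group
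\[
SO(\gamma)=SO(\gamma_1)\times\ldots\times SO(\gamma_m)
\]
acts on $\Rd=\R^{\gamma_1}\times\ldots\times\R^{\gamma_m}$ by rotating each block separately. The invariant elements of a space $X$ of distributions are called block-radial. They form a subspace $R_\gamma X$, which carries the (quasi-)norm of $X$. The main result of \cite{DS}, Theorem 2 there, says that if $1<p_1<p_2\le\infty$ and $s_1-\frac d{p_1}>s_2-\frac d{p_2}$, then the entropy numbers of $R_\gamma B^{s_1}_{p_1,q_1}(\Rd)\hookrightarrow R_\gamma B^{s_2}_{p_2,q_2}(\Rd)$ satisfy
\[
e_k\,\sim\,\big(k^{-\gamma_1}(\log k)^{(n-1)(\gamma_1-1)}\big)^{\frac1{p_1}-\frac1{p_2}},
\]
and that the same is true for the Sobolev spaces $H^s_p(\Rd)$.

The proof in \cite{DS} first identifies the block-radial spaces with weighted spaces on $\R^m$, by means of trace theorems for radial functions, interpolation and lifting. It then passes to sequence spaces by a wavelet characterization for Muckenhoupt weights. The sequence spaces are treated with volume estimates for hyperbolic crosses \cite{KSU}, the entropy estimates of K\"uhn \cite{Kuhn} and Sch\"utt \cite{Sch}, and quasi-normed operator ideals. The later paper \cite{DS2} on approximation numbers uses the same reduction.

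Our aim is to prove the theorem without any of these tools, cf. Theorem \ref{main}. Dilations commute with $SO(\gamma)$, so after rescaling all the Littlewood-Paley pieces of a block-radial function belong to one class of band-limited functions. A function in this class is determined, up to a small uniform error, by its rounded averages over products of thin spherical shells. Thus the upper estimate amounts to counting integer sequences. No function has to be reconstructed from its averages, so no isomorphism theorem is needed. For the lower estimate we place smooth bumps on $k$ of these sets. The few facts about Besov spaces that we use are proved in the Appendix. The only quoted result is the classical embedding \eqref{BH}, which transfers the theorem to Sobolev spaces.

The individual devices are known. A.N.~Kolmogorov and V.M.~Tikhomirov \cite{KT} estimated the entropy of classes of band-limited functions by quantizing their samples. Discretizations adapted to orbits appear in \cite{LS} and, for radial modulation spaces, in \cite{Rau}. The reduction to $p_2=\infty$ by H\"older's inequality and the comparison of volumes are familiar from the finite-dimensional theory, cf. \cite{Sch} and \cite[Section 3.2]{ET}. Lemma \ref{cells} is the usual elementary estimate of a divisor sum, and it replaces Lemma 2 of \cite{DS}. Lemma \ref{codes} uses the generating function bound known as Rankin's trick, which was applied to lattice points in high-dimensional balls by J.E.~Mazo and A.M.~Odlyzko \cite{MO}.

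\subsection*{Notation}

We write $\N=\{1,2,\ldots\}$, $\log=\log_2$, $\|\cdot\|_p$ for the norm of $L_p(\Rd)$ or $\ell_p$, and $p'$ for the conjugate exponent. The Lebesgue measure of a set $A$ is $|A|$. The positive constants $c,C$ may depend on $\gamma$, $s_i$, $p_i$, $q_i$ and on fixed auxiliary functions, and on nothing else. The relation $a\sim b$ stands for $ca\le b\le Ca$. Three further conventions will be in force.
\begin{itemize}
\item For $x=(\tilde x_1,\ldots,\tilde x_m)$, $\tilde x_i\in\R^{\gamma_i}$, we put $r_i(x)=|\tilde x_i|$.
\item $L(u)=1+\max\{0,\log u\}$ for $u>0$. This function is non-decreasing, and $L(uv)\le L(u)L(v)$. If $0<b\le1$, then $bL(u)\le L(u^b)\le L(u)$.
\item We fix a \emph{radial} function $\varphi_0\in C_0^\infty(\Rd)$ equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. For $j\ge1$ let $\varphi_j(\xi)=\varphi_0(2^{-j}\xi)-\varphi_0(2^{1-j}\xi)$. With $\varphi_j(D)f=\mathcal F^{-1}(\varphi_j\mathcal Ff)$, the Besov space consists of the tempered distributions for which
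\[
\|f|B^s_{p,q}\|=\Big\|\big(2^{js}\|\varphi_j(D)f\|_p\big)_{j\ge0}\Big|\ell_q\Big\|<\infty ,
\]
cf. \cite{Tr}. The operators $\varphi_j(D)$ commute with rotations. As usual, $H^s_p=(1-\Delta)^{-s/2}L_p$.
\end{itemize}

\section{Averages of block-radial functions}

\subsection{Averages of band-limited functions}

For $1\le p<\infty$ let $E_p$ be the space of all $g\in R_\gamma L_p(\Rd)$ with $\supp\mathcal Fg\subset\{|\xi|\le2\}$. Such functions are smooth and bounded, and they satisfy Bernstein's inequality $\|\nabla g\|_\infty\le c_0\|g\|_\infty$, cf. \eqref{bern}. We put $h=1/(2c_0\sqrt m)$ and divide $\Rd$ into the \emph{cells}
\[
A_\nu=\{x\in\Rd:\ (\nu_i-1)h\le r_i(x)<\nu_ih,\ \ i=1,\ldots,m\},\qquad\nu\in\N^m .
\]
Each cell is a product of spherical shells or balls. Hence
\begin{equation}\label{vol}
|A_\nu|=c\prod_{i=1}^m\big(\nu_i^{\gamma_i}-(\nu_i-1)^{\gamma_i}\big)\,\sim\,w_\nu:=\prod_{i=1}^m\nu_i^{\gamma_i-1}.
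\end{equation}
The average of $g$ over $A_\nu$ is denoted by $a_\nu(g)$.

\begin{Lem}\label{aver}
If $1\le p<\infty$ and $g\in E_p$, then
\[
\sum_\nu|A_\nu|\,|a_\nu(g)|^p\le\|g\|_p^p\qquad\text{and}\qquad\|g\|_\infty\le2\sup_\nu|a_\nu(g)| .
\]
\end{Lem}

\bpr
The first inequality follows from H\"older's inequality on each cell. For the second, fix unit vectors $v_i\in\R^{\gamma_i}$ and put $x^*=(r_1(x)v_1,\ldots,r_m(x)v_m)$. Since $\gamma_i\ge2$, the points $x$ and $x^*$ lie on the same orbit. If $x,y\in A_\nu$, then $|x^*-y^*|\le h\sqrt m$, and so
\[
|g(x)-g(y)|=|g(x^*)-g(y^*)|\le h\sqrt m\,\|\nabla g\|_\infty\le\tfrac12\|g\|_\infty .
\]
Averaging over $y$ gives $|g(x)|\le|a_\nu(g)|+\frac12\|g\|_\infty$ for $x\in A_\nu$. Now take the supremum over $x$ and $\nu$.
\epr

\subsection{Counting cells and integer sequences}

\begin{Lem}\label{cells}
{\rm (i)} For $u>0$ we have $\#\{\nu\in\N^m:\ w_\nu\le u^{\gamma_1-1}\}\le CuL(u)^{n-1}$.\\
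{\rm (ii)} For $u\ge1$ we have $\#\{\nu\in\N^m:\ u^{\gamma_1-1}\le w_\nu\le(2u)^{\gamma_1-1}\}\ge cuL(u)^{n-1}$.
\end{Lem}

\bpr
(i) Put $\beta_i=(\gamma_i-1)/(\gamma_1-1)$, so that $\beta_i=1$ for $i\le n$ and $\beta_i>1$ for $i>n$. The condition reads $\nu_1\nu_2^{\beta_2}\cdots\nu_m^{\beta_m}\le u$, and it forces $\nu_i\le u$ for all $i$. Counting the values of $\nu_1$ first, we find at most
\[
u\prod_{i=2}^m\ \sum_{1\le l\le u}l^{-\beta_i}
\]
solutions. The $n-1$ sums with $i\le n$ do not exceed $L(u)$, and the others are bounded.

(ii) Take $\nu_i=1$ for $i>n$ and any $\nu_2,\ldots,\nu_n\le u^{1/n}$. Then $y=u/(\nu_2\cdots\nu_n)\ge1$, and the condition reads $y\le\nu_1\le2y$. It holds for at least $\lfloor y\rfloor\ge y/2$ integers $\nu_1$. So the number of solutions is at least
\[
\frac u2\Big(\sum_{1\le l\le u^{1/n}}\frac1l\Big)^{n-1}\ge cuL(u)^{n-1}.
\]
\epr

For $k\in\N$ we put
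\begin{equation}\label{Vk}
u_k=kL(k)^{1-n},\qquad V_k=k\,u_k^{\gamma_1-1}=k^{\gamma_1}L(k)^{-(n-1)(\gamma_1-1)} .
\end{equation}
One may think of $V_k$ as the total volume of the $k$ smallest cells.

\begin{Lem}\label{codes}
Let $k\in\N$ and $0<\theta\le1$. There are at most $2^{C\theta k}$ integer sequences $z=(z_\nu)_{\nu\in\N^m}$ such that
\begin{equation}\label{budget}
\sum_\nu w_\nu|z_\nu|\le\theta^{\gamma_1}V_k .
\end{equation}
\end{Lem}

\bpr
Let $M$ be the number of these sequences. Put $u=\theta u_k$ and $t=u^{\gamma_1-1}$, so that $\theta^{\gamma_1}V_k=\theta kt$. A sequence obeying \eqref{budget} is finitely supported and satisfies $1\le e^{\theta k}\prod_\nu e^{-|z_\nu|w_\nu/t}$. Summing the right-hand side over all finitely supported integer sequences we get
\[
M\le e^{\theta k}\prod_\nu\sum_{l\in\Z}e^{-|l|w_\nu/t}.
\]
For $x>0$ we have $\ln\sum_{l\in\Z}e^{-|l|x}=\ln\coth\frac x2=\int_x^\infty\frac{dy}{\sinh y}$. Therefore
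\[
\ln M\le\theta k+\int_0^\infty\#\{\nu:\ w_\nu\le ty\}\,\frac{dy}{\sinh y}.
\]
Let $b=1/(\gamma_1-1)\in(0,1]$. Then $ty=(uy^b)^{\gamma_1-1}$. Moreover $L(uy^b)\le L(k)L(y)$, because $u\le k$. By Lemma \ref{cells} (i),
\[
\#\{\nu:\ w_\nu\le ty\}\le Cuy^bL(k)^{n-1}L(y)^{n-1}=C\theta k\,y^bL(y)^{n-1}.
\]
Since $b>0$, the function $y^bL(y)^{n-1}/\sinh y$ is integrable on $(0,\infty)$. Hence $\ln M\le C\theta k$.
\epr

\section{Entropy numbers of the block-radial embeddings}

Let $T:X\to Y$ be a bounded operator between quasi-Banach spaces. Its entropy number $e_k(T)$ is the infimum of the radii $\varepsilon$ for which $2^{k-1}$ balls in $Y$ of radius $\varepsilon$ cover the image of the unit ball of $X$. In this section $1\le p_1<p_2\le\infty$, $0<q_1,q_2\le\infty$, $s_1,s_2\in\R$, and
\[
\alpha=\frac1{p_1}-\frac1{p_2}>0,\qquad\delta=s_1-s_2-d\alpha>0 .
\]
We abbreviate $B_i=R_\gamma B^{s_i}_{p_i,q_i}(\Rd)$, $i=1,2$, and show that $e_k(\id:B_1\to B_2)\sim V_k^{-\alpha}$. We begin with the set
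\[
K=\{g\in E_{p_1}:\ \|g\|_{p_1}\le1\}.
\]

\begin{Prop}\label{band}
There is a constant $c_1$ with the following property. For every $k\in\N$ and $0<\theta\le1$ the set $K$ can be partitioned into at most $2^{c_1\theta k}$ classes, each of diameter at most $C(\theta^{\gamma_1}V_k)^{-\alpha}$ in $L_{p_2}(\Rd)$.
\end{Prop}

\bpr
By \eqref{vol} there is $c_2>0$ with $|A_\nu|\ge c_2w_\nu$ for all $\nu$. Define $\eta>0$ by $\eta^{-p_1}=c_2\theta^{\gamma_1}V_k$. For $g\in K$ let $z_\nu$ and $z'_\nu$ be the integers obtained by rounding $\re a_\nu(g)/\eta$ and $\im a_\nu(g)/\eta$ towards zero. Two functions are put in the same class if they give the same pair of sequences $(z,z')$.

As $z_\nu$ is an integer, $|z_\nu|\le|z_\nu|^{p_1}\le\eta^{-p_1}|a_\nu(g)|^{p_1}$. The first inequality of Lemma \ref{aver} gives
\[
\sum_\nu w_\nu|z_\nu|\le c_2^{-1}\eta^{-p_1}\sum_\nu|A_\nu|\,|a_\nu(g)|^{p_1}\le\theta^{\gamma_1}V_k ,
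\]
and the same holds for $z'$. By Lemma \ref{codes} there are at most $2^{2C\theta k}$ classes.

If $g$ and $\tilde g$ belong to one class, then $|a_\nu(g-\tilde g)|\le2\sqrt2\,\eta\le3\eta$ for all $\nu$. The second inequality of Lemma \ref{aver} gives $\|g-\tilde g\|_\infty\le6\eta$. Since $1-p_1/p_2=p_1\alpha$, we conclude that
\[
\|g-\tilde g\|_{p_2}\le\|g-\tilde g\|_{p_1}^{p_1/p_2}\,\|g-\tilde g\|_\infty^{1-p_1/p_2}\le6\eta^{p_1\alpha}=6(c_2\theta^{\gamma_1}V_k)^{-\alpha}.
\]
\epr

\begin{Prop}\label{upper}
For $k\ge2$ we have $e_k(\id:B_1\to B_2)\le CV_k^{-\alpha}$.
\end{Prop}

\bpr
{\em Step 1.} (Rescaling.) For $f\in B_1$ and $j\ge0$ put
\[
f_j(x)=2^{j(s_1-d/p_1)}\big(\varphi_j(D)f\big)(2^{-j}x).
\]
This function depends linearly on $f$, is block-radial, and has its Fourier transform supported in $\{|\xi|\le2\}$. A change of variables gives
\begin{equation}\label{scale}
\|f|B_1\|=\big\|(\|f_j\|_{p_1})_j\big|\ell_{q_1}\big\|,\qquad
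\|f|B_2\|=\big\|(2^{-j\delta}\|f_j\|_{p_2})_j\big|\ell_{q_2}\big\| .
\end{equation}
Thus $f_j\in K$ for every $j$ whenever $f$ belongs to the unit ball $U$ of $B_1$. By \eqref{bern} the set $K$ is bounded in $L_{p_2}(\Rd)$, so $U$ is a bounded subset of $B_2$.

{\em Step 2.} (The covering.) Let $\theta_j=\theta_02^{-j\delta/(2\alpha\gamma_1)}$, where $\theta_0\in(0,1]$ is fixed so small that $c_1\sum_{j\ge0}\theta_j\le\frac12$. Let $\mathcal P_j$ be the partition of $K$ given by Proposition \ref{band} for $\theta=\theta_j$. Call $f,\tilde f\in U$ equivalent if, for every $j$, the functions $f_j$ and $\tilde f_j$ lie in the same class of $\mathcal P_j$. The partition $\mathcal P_j$ has a single class for large $j$, and the number of equivalence classes in $U$ is at most
\[
\prod_{j\ge0}\#\mathcal P_j\le2^{c_1k\sum_j\theta_j}\le2^{k/2}\le2^{k-1}.
\]
For equivalent $f$ and $\tilde f$ we have
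\[
2^{-j\delta}\|f_j-\tilde f_j\|_{p_2}\le C2^{-j\delta}\theta_j^{-\alpha\gamma_1}V_k^{-\alpha}=C\theta_0^{-\alpha\gamma_1}\,2^{-j\delta/2}\,V_k^{-\alpha}.
\]
So $\|f-\tilde f|B_2\|\le CV_k^{-\alpha}$ by \eqref{scale}. The balls of this radius centred at one element of each class cover $U$.
\epr

\begin{Prop}\label{lower}
For $k\ge2$ we have $e_k(\id:B_1\to B_2)\ge cV_k^{-\alpha}$.
\end{Prop}

\bpr
{\em Step 1.} (Test functions.) Let $u=au_k$, with a large constant $a$ independent of $k$. We can arrange that $u\ge\sqrt k$ for all $k$. Then $L(u)\ge L(k)/2$, and the lower bound in Lemma \ref{cells} (ii) is at least $ca2^{1-n}k$, which exceeds $k$ if $a$ is large enough. So there is a set $\Lambda\subset\N^m$ such that
\[
\#\Lambda=k\qquad\text{and}\qquad w_\nu\sim u_k^{\gamma_1-1}=V_k/k\quad\text{for }\nu\in\Lambda .
\]
Fix a real function $\psi\in C_0^\infty(\R)$, $\psi\ne0$, with $\supp\psi\subset(0,1)$, and put
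\[
\psi_\nu(x)=\prod_{i=1}^m\psi\big(h^{-1}r_i(x)-\nu_i+1\big).
\]
This function is block-radial and supported in $A_\nu$. On its support $r_i(x)\sim\nu_i$. In particular the $r_i$ stay away from zero there, so $\psi_\nu$ is smooth and each of its derivatives is bounded uniformly in $\nu$. Polar coordinates in each block give $\|\psi_\nu\|_2^2\sim w_\nu$.

Fix an even integer $N>\max\{|s_1|,|s_2|\}$. For $\lambda\in\R^\Lambda$ put $T\lambda=\sum_{\nu\in\Lambda}\lambda_\nu\psi_\nu$. The cells $A_\nu$, $\nu\in\Lambda$, are disjoint and have total measure $\sim V_k$. Hence
\begin{equation}\label{test}
\|T\lambda|W^N_p\|\le CV_k^{1/p}\|\lambda\|_\infty,\qquad1\le p\le\infty .
\end{equation}
For $f\in B_2$ define $Sf\in\R^\Lambda$ by $(Sf)_\nu=\|\psi_\nu\|_2^{-2}\re\langle f,\psi_\nu\rangle$. Then $ST\lambda=\lambda$. Moreover $\|Sf\|_1=\re\langle f,T\mu\rangle$, where $\mu_\nu=\pm\|\psi_\nu\|_2^{-2}$ with suitable signs, so that $\|\mu\|_\infty\le Ck/V_k$. Now \eqref{test} with $p=p_1$ and $p=p_2'$, together with \eqref{WB} and \eqref{dual}, yields
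\begin{equation}\label{ST}
\|T\lambda|B_1\|\le CV_k^{1/p_1}\|\lambda\|_\infty,\qquad\|Sf\|_1\le CkV_k^{-1/p_2}\|f|B_2\| .
\end{equation}

{\em Step 2.} (Comparison of volumes.) Let $\varepsilon>e_k(\id:B_1\to B_2)$ and $Q=[-1,1]^\Lambda$. By the first inequality in \eqref{ST}, the set $T(Q)$ is covered by $2^{k-1}$ balls in $B_2$ of radius $CV_k^{1/p_1}\varepsilon$. By the second, $Q=ST(Q)$ is covered by $2^{k-1}$ balls of the $\ell_1$-norm of radius $\rho=CkV_k^\alpha\varepsilon$. Such a ball has volume $(2\rho)^k/k!\le(2e\rho/k)^k$, while $Q$ has volume $2^k$. It follows that $2e\rho\ge k$, that is, $\varepsilon\ge cV_k^{-\alpha}$.
\epr

We can now state and prove the theorem in full.

\begin{T}[cf. \cite{DS}]\label{main}
Let $2\le\gamma_1\le\ldots\le\gamma_m$ be integers with sum $d$, exactly $n$ of which equal $\gamma_1$. Suppose that $1\le p_1<p_2\le\infty$, $0<q_1,q_2\le\infty$, $s_1,s_2\in\R$ and $s_1-s_2>d(\frac1{p_1}-\frac1{p_2})$. Then, for $k\ge2$,
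\begin{align}
e_k\big(\id:R_\gamma B^{s_1}_{p_1,q_1}(\Rd)\to R_\gamma B^{s_2}_{p_2,q_2}(\Rd)\big)&\sim\big(k^{-\gamma_1}(\log k)^{(n-1)(\gamma_1-1)}\big)^{\frac1{p_1}-\frac1{p_2}},\label{mainB}\\
e_k\big(\id:R_\gamma H^{s_1}_{p_1}(\Rd)\to R_\gamma H^{s_2}_{p_2}(\Rd)\big)&\sim\big(k^{-\gamma_1}(\log k)^{(n-1)(\gamma_1-1)}\big)^{\frac1{p_1}-\frac1{p_2}}.\label{mainH}
\end{align}
\end{T}

\bpr
By \eqref{Vk} the right-hand sides are equivalent to $V_k^{-\alpha}$. So \eqref{mainB} follows from Propositions \ref{upper} and \ref{lower}. For \eqref{mainH} we use the embeddings
\begin{equation}\label{BH}
B^s_{p,1}(\Rd)\hookrightarrow H^s_p(\Rd)\hookrightarrow B^s_{p,\infty}(\Rd),\qquad s\in\R,\quad1\le p\le\infty,
\end{equation}
cf. \cite[Theorem 6.2.4]{BL}. They restrict to the block-radial subspaces. Hence, up to constants, the left-hand side of \eqref{mainH} lies between the left-hand sides of \eqref{mainB} for $(q_1,q_2)=(1,\infty)$ and for $(q_1,q_2)=(\infty,1)$.
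\epr

\begin{Rem}{\rm
1) The last argument works for any spaces that lie between two Besov spaces with the same $s$ and $p$. In particular it applies to the Triebel-Lizorkin spaces $F^s_{p,q}(\Rd)$ with $1\le p<\infty$, cf. \cite[Section 2.3.2]{Tr}.

2) The proof shows why the order of $e_k$ does not depend on $s_1$ and $s_2$. By \eqref{scale} every frequency level contributes a subset of the same set $K$. In the upper estimate the smoothness enters only through the summable factors $2^{-j\delta}$.
}\end{Rem}

\appendix
\section{Elementary inequalities for Besov spaces}

Let $1\le p\le\infty$, and let $\Psi\in\mathcal S(\Rd)$ be the convolution kernel of the Fourier multiplier $\varphi_0(\xi/3)$. If $g\in L_p(\Rd)$ and $\supp\mathcal Fg\subset\{|\xi|\le2\}$, then $g=\Psi*g$. So $g$ is smooth, and Young's inequality gives
\begin{equation}\label{bern}
\|g\|_r\le C\|g\|_p\quad(p\le r\le\infty),\qquad\|\nabla g\|_\infty\le c_0\|g\|_\infty ,
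\end{equation}
where $c_0=\|\nabla\Psi\|_1$.

Next let $0<q\le\infty$, let $N>|s|$ be an even integer, and put $\|g|W^N_p\|=\sum_{|\beta|\le N}\|\partial^\beta g\|_p$ for $g\in\mathcal S(\Rd)$. The function $\chi(\xi)=|\xi|^{-N}(\varphi_0(\xi)-\varphi_0(2\xi))$ belongs to $C_0^\infty(\Rd)$, and $\varphi_j(\xi)=2^{-jN}\chi(2^{-j}\xi)|\xi|^N$ for $j\ge1$. Since $|\xi|^N$ is a polynomial, Young's inequality gives
\[
\|\varphi_j(D)g\|_p\le C2^{-jN}\|g|W^N_p\|
\]
for $j\ge1$, and it gives the same bound directly for $j=0$. As $N>s$, this implies
\begin{equation}\label{WB}
\|g|B^s_{p,q}\|\le C\|g|W^N_p\| .
\end{equation}
The functions $\varphi_j$ are even, they sum to $1$, and $\varphi_j\varphi_l=0$ if $|j-l|\ge2$. Thus for $f\in B^s_{p,q}(\Rd)$ and $g\in\mathcal S(\Rd)$ we have $\langle f,g\rangle=\sum_{|j-l|\le1}\langle\varphi_j(D)f,\varphi_l(D)g\rangle$. By H\"older's inequality, and since $N>-s$,
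\begin{equation}\label{dual}
|\langle f,g\rangle|\le C\sum_{j\ge0}2^{-j(s+N)}\|f|B^s_{p,q}\|\,\|g|W^N_{p'}\|\le C\|f|B^s_{p,q}\|\,\|g|W^N_{p'}\| .
\end{equation}

\end{document}
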